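\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\bC}{\mathbf C}
\newcommand{\sL}{\mathscr L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Lm}[1]{\|#1\|_{L^m(\Omega)}}
\newcommand{\LM}[1]{\Big\|#1\Big\|_{L^m(\Omega)}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title[A short proof of particle approximation for density dependent SDEs]
{A short proof of the quantitative particle approximation to density
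dependent SDEs with $\alpha$-stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song, Hao and Ye obtained rates at which moderately interacting particles
approximate a density dependent SDE driven by an $\alpha$-stable process,
$\alpha\in(1,2]$. We give a short proof of their uniform, total variation and
pathwise estimates. The noise is controlled one Fourier mode at a time, and
the nonlinearity by comparing the empirical and limiting densities at two
different points. The proof uses no Besov spaces, infinite-dimensional
martingale inequalities or Schauder theory, and it treats Brownian and jump
noise together. It also removes a factor $N^\varepsilon$ from the rates and a
restriction on the H\"older exponent from the uniform estimate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The link between nonlinear equations and large particle systems goes back to
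Kac \cite{Kac} and McKean \cite{McK}. It is particularly delicate when the
drift depends on the value of the density at a point, because an empirical
measure has no such value.

Fix $\alpha\in(1,2]$ and $T>0$. We study the density dependent SDE (dDSDE)
\begin{equation}\label{sde}
\dd X_t=b(t,X_t,\rho_t(X_t))\,\dd t+\dd L_t,\qquad t\in[0,T],
\end{equation}
on $\R^d$. Here $b:\R_+\times\R^d\times\R_+\to\R^d$ is measurable, $\rho_t$ is
the Lebesgue density of $X_t$, and $L$ is a L\'evy process with
\[
\E\,\e^{\ii\xi\cdot L_t}=\e^{-t\psi(\xi)},\qquad \psi(\xi)=c|\xi|^\alpha .
\]
The value of $c>0$ plays no role, and $\alpha=2$ corresponds to Brownian
motion. In terms of the generator $\sL=-c(-\Delta)^{\alpha/2}$, the associated
Fokker--Planck equation is
\[
\partial_t\rho_t=\sL\rho_t-\dv\big(b(t,\cdot,\rho_t)\rho_t\big).
\]

Let $\phi$ be a smooth probability density with compact support, let
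$\theta>0$, and put $\phi_N(x):=N^{\theta d}\phi(N^\theta x)$. The moderately
interacting particle system is
\begin{equation}\label{particles}
\dd X^{N,j}_t=b\big(t,X^{N,j}_t,\rho^N_t(X^{N,j}_t)\big)\,\dd t+\dd L^j_t,
\qquad
\rho^N_t(x):=\frac1N\sum_{j=1}^N\phi_N(x-X^{N,j}_t),
\end{equation}
where $L^1,\dots,L^N$ are independent copies of $L$, and the initial positions
are i.i.d.\ with density $\rho_0$ and independent of the noise.

\subsection{Main results}
Our standing assumption is that of \cite{SHY}.

\medskip\noindent$(\mathbf H)$ For some $\kappa>0$ and $\beta\in(0,1)$, and all
values of the arguments,
\[
|b(t,x,u)|\le\kappa,\qquad
|b(t,x,u)-b(t,y,v)|\le\kappa\big(|x-y|^\beta+|u-v|\big).
\]
The initial density $\rho_0$ belongs to $L^q(\R^d)$ for some
$q\in(\frac d{\alpha-1},\infty]$.

\medskip
Equation \eqref{sde} has a weak solution whenever $b$ is bounded, measurable,
and continuous in $u$ locally uniformly in $x$; see \cite{HRZ} for $\alpha=2$
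and \cite{WH} for $\alpha<2$. We fix one such solution and take for $\rho_t$
the continuous version of its density (Lemma \ref{lem:density}). The drift of
\eqref{particles} is bounded and continuous in space, so this system has weak
solutions as well. The estimates below hold for any of them.

\begin{theorem}\label{thm:1}
Assume $(\mathbf H)$ and let $\theta\in(0,\frac1{2d})$. For every $m\ge1$ there
is a constant $C$ such that, for all $N\ge1$ and $t\in(0,T]$,
\[
\|\rho_t-\rho^N_t\|_{L^m(\Omega;L^\infty)}
\le Ct^{-\frac{\beta+d/q}{\alpha}}N^{-\theta\beta}+CN^{-1/2+\theta d}.
\]
If in addition $\rho_0\in\bC^\beta$, then
\[
\|\rho_t-\rho^N_t\|_{L^m(\Omega;L^\infty)}
\le CN^{-\theta\beta}+CN^{-1/2+\theta d}.
\]
\end{theorem}

\begin{theorem}\label{thm:2}
Assume $(\mathbf H)$ and let $\theta\in(0,\frac1{2d})$.
\begin{enumerate}
\item If $\beta\le\alpha-1-\frac dq$, or if $\rho_0\in\bC^\beta$, there is a
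constant $C$ such that, for all $N\ge1$,
\[
\sup_{t\in[0,T]}\|\Law(X^{N,1}_t)-\Law(X_t)\|_{\rm var}
\le CN^{-\theta\beta}+CN^{-1/2+\theta d}.
\]
\item If $\beta>1-\alpha/2$ and $\rho_0\in\bC^\beta$, then \eqref{sde} and
\eqref{particles} have unique strong solutions. Let $X$ be the solution of
\eqref{sde} driven by $L^1$ with $X_0=X^{N,1}_0$. For every $m\ge1$ there is a
constant $C$ such that, for all $N\ge1$,
\[
\LM{\sup_{t\in[0,T]}|X^{N,1}_t-X_t|}\le CN^{-\theta\beta}+CN^{-1/2+\theta d}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
i) These statements contain Theorems 1.1 and 1.2 of Song, Hao and Ye
\cite{SHY}. There the last term is $N^{-1/2+\theta d+\varepsilon}$, and both
the first estimate of Theorem \ref{thm:1} and part (1) of Theorem \ref{thm:2}
assume $\beta<\alpha-1-d/q$.

ii) Apart from the existence of weak solutions, which is needed to state the
theorems, we quote only standard tools: It\^o's formula, the scalar
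Burkholder--Davis--Gundy (BDG) inequality, the singular Gronwall inequality,
and the decay of the derivatives of the stable density.

iii) Like \cite{SHY}, we obtain no convergence for
$\theta\in[\frac1{2d},\frac1d)$.
\end{remark}

\begin{example}
Take $d=1$ and $b(t,x,u)=u\wedge k$ with $k>0$, the truncated Burgers drift
considered in \cite{SHY}. If $\rho_0\in\bC^\beta$ and
$\theta=1/(2+2\beta)$, Theorem \ref{thm:1} gives the rate
$N^{-\beta/(2+2\beta)}$, uniformly in $t\in(0,T]$.
\end{example}

\subsection{Related works and our contribution}
Moderate interaction was introduced by Oelschl\"ager \cite{Oel}, and
propagation of chaos for it was developed in \cite{MRC,JM}. For the
well-posedness of density dependent equations we refer to Barbu and R\"ockner
\cite{BR} and to \cite{HRZ,WH}. The use of Duhamel's formula to obtain uniform
convergence of the mollified empirical measure comes from Flandoli, Leimbach
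and Olivera \cite{FLO}. This semigroup approach was applied to stable noise in
\cite{SO}, and was made quantitative for convolution drifts in
\cite{ORT,HJMRZ}. For Brownian noise, Belomestny and Morozova \cite{BM}
recently proved entropy bounds for a histogram approximation of a density
dependent diffusion. They assume Gaussian bounds on the density and its
gradient, and their results do not include the theorems above.

The closest work is \cite{SHY}, which contains the only earlier proof of these
estimates that we know. It first establishes H\"older bounds for $\rho_t$ by
an induction on the exponent. It then estimates a stochastic convolution in
Besov spaces by Hilbert-valued martingale inequalities, separately for
$\alpha=2$ and $\alpha<2$. The one-particle estimates use regularity theory
for Kolmogorov equations with drift. From \cite{SHY} we keep the
Duhamel--Gronwall framework, the $L^q$ bound on $\rho_t$, and the deduction of
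Theorem \ref{thm:2} from Theorem \ref{thm:1}. Our contribution is to replace
the three technical steps just listed by elementary arguments.

These arguments have classical sources. Parzen \cite{Par} bounded the uniform
error of a kernel density estimator by Fourier inversion; we observe that his
bound survives any bounded interaction. Comparing two solutions at two
different points is the doubling of variables of Kru\v zkov \cite{Kru} and
Crandall--Lions \cite{CL}. The pathwise estimate uses the It\^o--Tanaka trick
of \cite{FGP}, developed for stable noise in \cite{Pri,CSZ}, where the
well-posedness statement of Corollary \ref{cor:strong} can be found. Closing
such an estimate on short intervals without solving a Kolmogorov equation is
in the spirit of \cite{BDGer}.

\subsection{Proof outline for main results}
The limit $\rho_t$ satisfies a Duhamel formula, and $\rho^N_t$ satisfies a
similar one up to an error $Z_t$. Theorem \ref{thm:1} rests on two
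observations.

First, let $h\asymp N^{-\theta}$ be the range of the interaction. The quantity
\[
D_t=\sup_{x,y}\frac{|\rho^N_t(y)-\rho_t(x)|}{(h+|x-y|)^\beta}
\]
satisfies a closed linear Volterra inequality, because moving $y$ by at most
$h$ changes the denominator by a factor of at most $2$. No H\"older estimate
for $\rho_t$ is needed beforehand.

Second, the Fourier transform of $Z_t$ is $\widehat{\phi_N}(\xi)$ times a
scalar martingale term of size $N^{-1/2}$, uniformly in $\xi$. Hence
$\|Z_t\|_\infty$ has size at most
$N^{-1/2}\|\widehat{\phi_N}\|_1\asymp N^{-1/2+\theta d}$.

Theorem \ref{thm:2} then follows from two stability estimates for an SDE
whose drift is slightly perturbed. Both use only the semigroup of $L$.

\medskip\noindent\textbf{Structure of the paper.}
Section \ref{sec:pre} collects the standard tools and derives Duhamel's
formula. Theorem \ref{thm:1} is proved in Section \ref{sec:emp}, and Theorem
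\ref{thm:2} in Section \ref{sec:one}.

\medskip\noindent\textbf{Notations.}
We write $\|\cdot\|_p$ for the $L^p$ norm in space, $\|\cdot\|_{\rm var}$ for
the total variation norm of a signed or vector measure, and
$\hat\mu(\xi)=\int\e^{\ii\xi\cdot x}\mu(\dd x)$. The relation $f\lesssim g$
means $f\le Cg$. Unless stated otherwise, constants depend only on
$d,\alpha,c,\kappa,\beta,q,T,m,\phi$ and the assumed norms of $\rho_0$. By
Jensen's inequality we may and do take $m\ge2$. We set
\[
B_t(x):=b(t,x,\rho_t(x)),\qquad a:=\frac{1+d/q}{\alpha},\qquad
\lambda:=\begin{cases}0&\text{if }\rho_0\in\bC^\beta,\\
(\beta+d/q)/\alpha&\text{otherwise.}\end{cases}
\]
Assumption $(\mathbf H)$ gives $a<1$ and $\lambda<1$.

\section{Preliminaries}\label{sec:pre}

\subsection{H\"older spaces and Gronwall's inequality}
For $\gamma\in(0,1]$ let
$[f]_\gamma:=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\gamma$ and
$\|f\|_{\bC^\gamma}:=\|f\|_\infty+[f]_\gamma$. Thus $\bC^1$ denotes the bounded
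Lipschitz functions. We have
\begin{equation}\label{interp}
[f]_\gamma\le2\|f\|_\infty^{1-\gamma}\|\nabla f\|_\infty^\gamma .
\end{equation}
The standard spatial mollification $f^{(r)}$ of $f$ at scale $r$ satisfies
$\|f^{(r)}\|_{\bC^\beta}\le\|f\|_{\bC^\beta}$ and
\begin{equation}\label{moll}
\|f-f^{(r)}\|_\infty\lesssim r^\beta[f]_\beta,\qquad
\|\nabla^kf^{(r)}\|_\infty\lesssim r^{\beta-k}[f]_\beta\quad(k\ge1).
\end{equation}

We use the following case of the singular Gronwall inequality
\cite[Lemma 7.1.1]{Hen}.

\begin{lemma}\label{lem:gronwall}
Let $a',\lambda'\in[0,1)$ and $c_1,c_2,c_3\ge0$. Suppose that $w\ge0$ is
integrable on $(0,T]$ and
\[
w_t\le c_1t^{-\lambda'}+c_2+c_3\int_0^t(t-s)^{-a'}w_s\,\dd s,\qquad t\in(0,T].
\]
Then $w_t\le C(c_1t^{-\lambda'}+c_2)$, where $C=C(a',\lambda',c_3,T)$.
\end{lemma}

\subsection{$\alpha$-stable process}\label{ss:stable}
If $\alpha=2$, then $L=\sqrt{2c}\,W$ for a standard Brownian motion $W$. If
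$\alpha<2$, let $\nu(\dd z)=c'|z|^{-d-\alpha}\dd z$ be the L\'evy measure of
$L$ and $\tilde{\mathcal N}$ its compensated jump measure. Consider a process
\begin{equation}\label{Y}
Y_t=Y_0+\int_0^tA_s\,\dd s+L_t,\qquad
\text{$A$ bounded and progressively measurable.}
\end{equation}
Let $g_t=g_0+\int_0^t\dot g_s\,\dd s$, where $g$ and $\dot g$ are measurable
and bounded together with each of their spatial derivatives. It\^o's formula
reads
\begin{equation}\label{ito}
g_t(Y_t)=g_0(Y_0)
+\int_0^t\big(\dot g_s+\sL g_s+A_s\cdot\nabla g_s\big)(Y_s)\,\dd s+M_t,
\end{equation}
where, for $\alpha=2$ and $\alpha<2$ respectively,
\begin{equation}\label{M}
M_t=\int_0^t\nabla g_s(Y_s)\cdot\dd L_s,\qquad
M_t=\int_0^t\!\!\int\big(g_s(Y_{s-}+z)-g_s(Y_{s-})\big)
\tilde{\mathcal N}(\dd s,\dd z).
\end{equation}
The martingale $M$ is bounded, since the other terms in \eqref{ito} are. Let
$\langle M\rangle$ denote its predictable bracket (for complex $M$, the sum of
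those of its real and imaginary parts), and let
$\Delta^*M:=\sup_s|M_s-M_{s-}|$. Then
\begin{equation}\label{bracket}
\langle M\rangle_t=\int_0^t\Gamma(g_s)(Y_s)\,\dd s,\qquad
\Delta^*M\le2\sup_s\|g_s\|_\infty,
\end{equation}
where $\Gamma(g):=2c|\nabla g|^2$ for $\alpha=2$ and
$\Gamma(g):=\int|g(\cdot+z)-g|^2\nu(\dd z)$ for $\alpha<2$. The relations
\eqref{bracket} also hold for \eqref{M} with a random predictable integrand
$g_s$.

The next inequality is classical (cf.\ \cite{Bur}). We recall how it follows
from the usual BDG inequality \cite[Theorem 26.12]{Kal}.

\begin{lemma}\label{lem:bdg}
Let $M$ be a bounded real or complex martingale on $[0,t]$, with $M_0=0$ and
$\langle M\rangle$ continuous. For $m\ge2$,
\[
\LM{\sup_{s\le t}|M_s|}\le C_m\Lm{\langle M\rangle_t^{1/2}}+C_m\Lm{\Delta^*M}.
\]
\end{lemma}

\begin{proof}
We may assume that $M$ is real. By BDG, the left side is comparable to
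$x:=\Lm{[M]_t^{1/2}}$, which is therefore finite. The local martingale
$[M]-\langle M\rangle$ has quadratic variation
$\sum_{s\le t}(M_s-M_{s-})^4\le(\Delta^*M)^2[M]_t$. BDG with exponent $m/2$
and the Cauchy--Schwarz inequality give
$x^2\le\Lm{\langle M\rangle_t^{1/2}}^2+C_mx\Lm{\Delta^*M}$, and the claim
follows.
\end{proof}

\subsection{Heat kernel estimates}
Let $p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x)$ be the density of $L_t$, and let
$P_tf:=p_t*f$. One has $|\nabla^kp_1(x)|\le C_k(1+|x|)^{-d-\alpha}$; this is
clear for $\alpha=2$, and for $\alpha<2$ see \cite[Lemma 2.2]{CZ}. Scaling and
H\"older's inequality give, for $k=0,1,2$,
\begin{equation}\label{heat}
\|\nabla^kp_t\|_1\lesssim t^{-k/\alpha},\qquad
\big\||\nabla^kp_t|*|f|\big\|_\infty\lesssim t^{-(k+d/q)/\alpha}\|f\|_q .
\end{equation}
By \eqref{interp} and \eqref{heat}, or by $[P_t\rho_0]_\beta\le[\rho_0]_\beta$
when $\rho_0\in\bC^\beta$,
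\begin{equation}\label{initial}
[P_t\rho_0]_\beta\lesssim t^{-\lambda}.
\end{equation}

\begin{lemma}[Duhamel's formula]\label{lem:duhamel}
Let $Y$ be as in \eqref{Y}, and fix $t\in(0,T]$ and $\xi\in\R^d$. Almost
surely,
\begin{equation}\label{mode}
\e^{\ii\xi\cdot Y_t}=\e^{-t\psi(\xi)}\e^{\ii\xi\cdot Y_0}
+\int_0^t\e^{-(t-s)\psi(\xi)}\,\ii\xi\cdot A_s\,\e^{\ii\xi\cdot Y_s}\,\dd s+M_t,
\end{equation}
where $(M_s)_{s\le t}$ is a bounded martingale of the form \eqref{M} with
$\langle M\rangle_t\le1$ and $\Delta^*M\le2$. Moreover,
\begin{equation}\label{law}
\Law(Y_t)=P_t\Law(Y_0)-\int_0^t\dv P_{t-s}F_s\,\dd s,\qquad
F_s(\dd x):=\E[A_s;\,Y_s\in\dd x].
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{ito} to $g_s(x)=\e^{-(t-s)\psi(\xi)}\e^{\ii\xi\cdot x}$,
$s\le t$. We have $\dot g+\sL g=0$, $|g|\le1$ and
$\Gamma(g_s)=2\psi(\xi)\e^{-2(t-s)\psi(\xi)}$. This gives \eqref{mode}, with
$\langle M\rangle_t=1-\e^{-2t\psi(\xi)}$. The integral in \eqref{law}
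converges in $L^1$ by \eqref{heat}, and the expectation of \eqref{mode} says
that the two sides of \eqref{law} have the same Fourier transform.
\end{proof}

\begin{lemma}[Density estimate]\label{lem:density}
For $t\in(0,T]$, the density $\rho_t$ has a continuous version. It satisfies
$\|\rho_t\|_q\lesssim1$, $\|\rho_t\|_\infty\lesssim t^{-d/(\alpha q)}$ and, at
every point,
\begin{equation}\label{mild}
\rho_t=P_t\rho_0-\int_0^t\dv P_{t-s}(B_s\rho_s)\,\dd s .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{law}, identity \eqref{mild} holds almost everywhere. Apply $P_r$ to
it and use $|P_r(B_s\rho_s)|\le\kappa P_r\rho_s$. The function
$w_t:=\|P_r\rho_t\|_q$ is bounded by $\|p_r\|_q$ and satisfies
$w_t\le\|\rho_0\|_q+C\int_0^t(t-s)^{-1/\alpha}w_s\,\dd s$. Lemma
\ref{lem:gronwall} gives $w_t\lesssim1$ uniformly in $r$, and letting $r\to0$
yields $\|\rho_t\|_q\lesssim1$. By \eqref{heat}, the integrand in \eqref{mild}
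is now a continuous function of $x$ bounded by $C(t-s)^{-a}$. So the right
side of \eqref{mild} is continuous and bounded by $Ct^{-d/(\alpha q)}$.
\end{proof}

\section{Convergence of the empirical measure: Proof of Theorem
\ref{thm:1}}\label{sec:emp}

We begin with a deterministic comparison between $\rho$ and an approximate
solution $\sigma$ of \eqref{mild}, whose velocity at each point is an average
of values of $b$ taken within distance $h$. We then show that $\rho^N$ is such
an approximate solution, with a small error.

\begin{lemma}[Comparison at two points]\label{lem:compare}
Let $h>0$ and let $\eta$ be a probability measure supported in $\{|x|\le h\}$.
Let $\sigma\ge0$ and $v$ be measurable on $(0,T]\times\R^d$, with each
$\sigma_t$ bounded and continuous and $\sup_t\|\sigma_t\|_q<\infty$. Assume
that each $v_t(y)$ is a convex combination of vectors
$b(t,y',\sigma_t(y'))$ with $|y'-y|\le h$. Define $Z_t$ and $D_t$ by
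\begin{gather}
\sigma_t=P_t(\eta*\rho_0)-\int_0^t\dv P_{t-s}(v_s\sigma_s)\,\dd s+Z_t,
\label{Z}\\
D_t:=\sup_{x,y}\frac{|\sigma_t(y)-\rho_t(x)|}{(h+|x-y|)^\beta}.\notag
\end{gather}
Then, with $C$ independent of $h,\eta,\sigma$ and $v$,
\begin{equation}\label{volterra}
D_t\le Ct^{-\lambda}+h^{-\beta}\|Z_t\|_\infty
+C\int_0^t(t-s)^{-a}D_s\,\dd s,\qquad t\in(0,T].
\end{equation}
\end{lemma}

\begin{proof}
Fix $z\in\R^d$ and put $\ell:=(h+|z|)^\beta$. If $|y'-(x+z)|\le h$, then
$|y'-x|^\beta\le\ell$ and $(h+|y'-x|)^\beta\le2\ell$. Hence, by $(\mathbf H)$,
\[
|b(s,y',\sigma_s(y'))-B_s(x)|\le\kappa\ell(1+2D_s).
\]
By convexity the same bound holds for $|v_s(x+z)-B_s(x)|$, and
$|v_s|\le\kappa$. Therefore
\begin{align*}
|(v_s\sigma_s)(x+z)-(B_s\rho_s)(x)|
&\le\kappa|\sigma_s(x+z)-\rho_s(x)|+|v_s(x+z)-B_s(x)|\,\rho_s(x)\\
&\le\kappa\ell D_s+\kappa\ell(1+2D_s)\rho_s(x).
\end{align*}
By \eqref{heat} and $\|\rho_s\|_q\lesssim1$, the convolution of the last
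expression with $|\nabla p_{t-s}|$ is at most $C\ell(t-s)^{-a}(1+D_s)$. Also,
by \eqref{initial} and the support of $\eta$,
\[
|P_t(\eta*\rho_0)(x+z)-P_t\rho_0(x)|\le\ell\,[P_t\rho_0]_\beta
\le C\ell t^{-\lambda}.
\]
Subtracting \eqref{mild} at $x$ from \eqref{Z} at $x+z$, we obtain
\[
|\sigma_t(x+z)-\rho_t(x)|\le C\ell t^{-\lambda}+\|Z_t\|_\infty
+C\ell\int_0^t(t-s)^{-a}(1+D_s)\,\dd s .
\]
Divide by $\ell\ge h^\beta$ and take the supremum over $x$ and $z$.
\end{proof}

We now apply this to the particles. Write $X^j_s:=X^{N,j}_s$ and
$A^j_s:=b(s,X^j_s,\rho^N_s(X^j_s))$. Let $\phi$ be supported in
$\{|x|\le r_0\}$, and take
\begin{equation}\label{choice}
h=r_0N^{-\theta},\qquad \eta=\phi_N(x)\,\dd x,\qquad \sigma=\rho^N,\qquad
v_s(y)=\frac{\sum_jA^j_s\,\phi_N(y-X^j_s)}{\sum_j\phi_N(y-X^j_s)},
\end{equation}
with $v_s(y):=b(s,y,0)$ where $\rho^N_s(y)=0$. The hypotheses of Lemma
\ref{lem:compare} hold for every sample path, and
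$(v_s\sigma_s)(y)=\frac1N\sum_jA^j_s\phi_N(y-X^j_s)$.

\begin{lemma}[Fluctuation estimate]\label{lem:fluct}
For the choice \eqref{choice} and all $t\in(0,T]$,
\[
\|Z_t\|_{L^m(\Omega;L^\infty)}\lesssim N^{-1/2+\theta d}.
\]
\end{lemma}

\begin{proof}
For every sample path, $Z_t$ is continuous and integrable in $x$. Taking the
Fourier transform of \eqref{Z} gives
$\hat Z_t(\xi)=\hat\phi(N^{-\theta}\xi)\,\zeta(\xi)$, where
\[
\zeta(\xi):=\frac1N\sum_{j=1}^N\Big(\e^{\ii\xi\cdot X^j_t}
-\e^{-t\psi(\xi)}\hat\rho_0(\xi)
-\int_0^t\e^{-(t-s)\psi(\xi)}\,\ii\xi\cdot A^j_s\,\e^{\ii\xi\cdot X^j_s}\,\dd s\Big).
\]
Fix $\xi$. By \eqref{mode} applied to each particle, almost surely
\[
\zeta(\xi)=\frac{\e^{-t\psi(\xi)}}N\sum_{j=1}^N
\big(\e^{\ii\xi\cdot X^j_0}-\hat\rho_0(\xi)\big)+\frac1N\sum_{j=1}^NM^j_t .
\]
The first term is a sum of $N$ independent centered variables bounded by
$2/N$. By BDG its $L^m(\Omega)$ norm is at most $CN^{-1/2}$. The martingales
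$M^j$ are stochastic integrals against independent L\'evy processes, so they
are orthogonal and have no common jumps. Their average therefore has bracket
at most $1/N$ and jumps at most $2/N$. Lemma \ref{lem:bdg} bounds its
$L^m(\Omega)$ norm by $CN^{-1/2}$ too. Thus
$\Lm{\zeta(\xi)}\lesssim N^{-1/2}$ uniformly in $\xi$. Fourier inversion and
Minkowski's inequality give
\[
\|Z_t\|_{L^m(\Omega;L^\infty)}
\le\int_{\R^d}|\hat\phi(N^{-\theta}\xi)|\,\Lm{\zeta(\xi)}\,\dd\xi
\lesssim N^{-1/2+\theta d}\|\hat\phi\|_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Make the choice \eqref{choice} and put $w_t:=\Lm{D_t}$. Since
$w_t\le h^{-\beta}(\|\phi_N\|_\infty+\|\rho_t\|_\infty)$, Lemma
\ref{lem:density} shows that $w$ is integrable. Take $L^m(\Omega)$ norms in
\eqref{volterra} and apply Lemmas \ref{lem:fluct} and \ref{lem:gronwall} to
get
\[
w_t\lesssim t^{-\lambda}+h^{-\beta}N^{-1/2+\theta d}.
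\]
Taking $y=x$ in the definition of $D_t$ gives
$\|\rho_t-\rho^N_t\|_\infty\le h^\beta D_t$. Hence
\begin{equation}\label{main}
\|\rho_t-\rho^N_t\|_{L^m(\Omega;L^\infty)}
\lesssim t^{-\lambda}N^{-\theta\beta}+N^{-1/2+\theta d},
\end{equation}
which contains both assertions.
\end{proof}

The same comparison yields the regularity and uniqueness of the limit. We need
them only for the pathwise estimate.

\begin{corollary}\label{cor:holder}
We have $[\rho_t]_\beta\lesssim t^{-\lambda}$, and every weak solution of
\eqref{sde} with initial density $\rho_0$ has the densities $\rho_t$.
\end{corollary}

\begin{proof}
Let $\sigma_t$ be the densities of any such solution; Lemma \ref{lem:density}
applies to them. Use Lemma \ref{lem:compare} with
$v_t=b(t,\cdot,\sigma_t)$, $\eta=\delta_0$ and any $h>0$. Then $Z=0$ and $D$
is integrable, so $D_t\lesssim t^{-\lambda}$ uniformly in $h$. Letting
$h\to0$ gives $|\sigma_t(y)-\rho_t(x)|\lesssim t^{-\lambda}|x-y|^\beta$ for
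all $x,y$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:one}

The first particle solves the limit equation with a perturbed drift:
\[
\dd X^1_t=\big(B_t(X^1_t)+R^N_t\big)\dd t+\dd L^1_t,\qquad
R^N_t:=A^1_t-B_t(X^1_t).
\]
By $(\mathbf H)$ we have $|R^N_t|\le2\kappa$ and
$|R^N_t|\le\kappa\|\rho^N_t-\rho_t\|_\infty$. So \eqref{main} gives
\begin{equation}\label{R}
\Lm{R^N_t}\lesssim t^{-\lambda}N^{-\theta\beta}+N^{-1/2+\theta d}.
\end{equation}
It remains to see how such a perturbation affects the marginals and the paths.

\begin{proof}[Proof of Theorem \ref{thm:2} (1)]
Let $\pi_t:=\Law(X^1_t)-\Law(X_t)$ and $w_t:=\|\pi_t\|_{\rm var}\le2$. In
\eqref{law}, the measures $F_s$ associated with $X^1$ and with $X$ differ by
$B_s\pi_s+\E[R^N_s;\,X^1_s\in\cdot\,]$. Hence, by \eqref{heat},
\[
w_t\lesssim\int_0^t(t-s)^{-1/\alpha}\big(w_s+\E|R^N_s|\big)\,\dd s .
\]
Either hypothesis implies $\lambda\le1-1/\alpha$, so
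$\int_0^t(t-s)^{-1/\alpha}s^{-\lambda}\dd s=Ct^{1-1/\alpha-\lambda}$ is bounded
on $(0,T]$. The claim follows from \eqref{R} and Lemma \ref{lem:gronwall}.
\end{proof}

For part (2) we also have to solve \eqref{particles}. In the next two
statements we therefore let $L$ be either the stable process on $\R^n$ with
$n=d$, or the vector $(L^1,\dots,L^N)$ on $\R^n$ with $n=Nd$. In the second
case $p_t$ is a tensor product, and $\nu$ is a sum of $N$ copies of the L\'evy
measure, carried by the $N$ factors $\R^d$. Subsection \ref{ss:stable} and the
first bound in \eqref{heat} remain valid, with constants depending on $n$.

\begin{lemma}[Pathwise stability]\label{lem:stab}
Let $\beta\in(1-\alpha/2,1)$, and let $G:[0,T]\times\R^n\to\R^n$ be measurable
with $\Lambda:=\sup_t\|G_t\|_{\bC^\beta}<\infty$. Let $R,R'$ be bounded and
progressively measurable, and let $Y,Y'$ be adapted processes with $Y_0=Y_0'$
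and
\[
\dd Y_t=(G_t(Y_t)+R_t)\,\dd t+\dd L_t,\qquad
\dd Y'_t=(G_t(Y'_t)+R'_t)\,\dd t+\dd L_t .
\]
Then, with $C=C(d,n,\alpha,c,\beta,\Lambda,m,T)$,
\[
\LM{\sup_{t\le T}|Y_t-Y'_t|}\le C\cE,\qquad
\cE:=\LM{\int_0^T(|R_s|+|R'_s|)\,\dd s}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: smoothing.} If $\alpha=2$, put $\gamma=1$. If $\alpha<2$, the
hypothesis on $\beta$ allows us to choose $\gamma$ with
$\max(\beta,\alpha/2)<\gamma<\min(1,\alpha+\beta-1)$. In both cases
\begin{equation}\label{gamma}
\delta:=\frac{\alpha+\beta-1-\gamma}{\alpha}>0,\qquad
\|g\|_{\bC^\beta}\lesssim\|g\|_{\bC^\gamma},\qquad
\Gamma(g)\lesssim\|g\|_{\bC^\gamma}^2 .
\end{equation}
For $\alpha<2$, the last bound holds because
$\int(1\wedge|z|^{2\gamma})\,\nu(\dd z)<\infty$. Writing
$f=(f-f^{(r)})+f^{(r)}$ with $r=t^{1/\alpha}$, we get from \eqref{moll} and
\eqref{heat} that $\|\nabla^kP_tf\|_\infty\lesssim t^{(\beta-k)/\alpha}[f]_\beta$
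for $k=1,2$. By \eqref{interp},
\begin{equation}\label{smooth}
\|\nabla P_tf\|_{\bC^\gamma}\lesssim t^{\delta-1}[f]_\beta,\qquad t\in(0,1].
\end{equation}

\emph{Step 2: all test functions at once.} The process $U:=Y-Y'$ is continuous
and bounded. Fix an interval $[t_0,t_1]\subset[0,T]$ of length at most
$\tau\le1$, and set
\begin{gather*}
I_t(f):=\int_{t_0}^t\big(f_s(Y_s)-f_s(Y'_s)\big)\dd s,\\
S:=\LM{\sup_{t\in[t_0,t_1]}|U_t|},\qquad
K:=\sup_f\LM{\sup_{t\in[t_0,t_1]}|I_t(f)|}.
\end{gather*}
The supremum defining $K$ runs over deterministic measurable real functions
$f$ with $\sup_s\|f_s\|_{\bC^\beta}\le1$. Both $S$ and $K$ are finite. We claim
that
\begin{equation}\label{K}
K\lesssim\tau^\delta(S+K+\cE).
\end{equation}

By \eqref{moll}, it suffices to consider $f$ with bounded spatial derivatives
of all orders. Put $u_t:=\int_t^{t_1}P_{s-t}f_s\,\dd s$. Then
$\dot u+\sL u=-f$, and $\|\nabla u_t\|_{\bC^\gamma}\lesssim\tau^\delta$ by
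\eqref{smooth}. Applying \eqref{ito} to $u$ along $Y$ and along $Y'$, and
subtracting, we find
\begin{align*}
I_t(f)={}&-\Big[u_s(Y_s)-u_s(Y'_s)\Big]_{s=t_0}^{s=t}+I_t(G\cdot\nabla u)\\
&+\int_{t_0}^t\big(R_s\cdot\nabla u_s(Y_s)-R'_s\cdot\nabla u_s(Y'_s)\big)\dd s+M_t .
\end{align*}
Take the supremum over $t$ and then the $L^m(\Omega)$ norm. The first three
terms on the right contribute at most $C\tau^\delta S$, $C\tau^\delta K$ and
$C\tau^\delta\cE$; for the second we used
$\|G_s\cdot\nabla u_s\|_{\bC^\beta}\lesssim\tau^\delta$. The bounded martingale
$M$ is the integral \eqref{M} along $Y'$, started at $t_0$, with the
predictable integrand
\[
g_s(x):=u_s(x+U_s)-u_s(x)=\int_0^1U_s\cdot\nabla u_s(x+rU_s)\,\dd r .
\]
Thus $\|g_s\|_{\bC^\gamma}\lesssim\tau^\delta|U_s|$. By \eqref{bracket} and
\eqref{gamma}, both $\langle M\rangle_{t_1}^{1/2}$ and $\Delta^*M$ are at most
$C\tau^\delta\sup_{[t_0,t_1]}|U|$. By Lemma \ref{lem:bdg}, $M$ contributes at
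most $C\tau^\delta S$. This proves \eqref{K}.

\emph{Step 3: absorption.} Since
$U_t=U_{t_0}+I_t(G)+\int_{t_0}^t(R_s-R_s')\,\dd s$, we have
\[
S\le\Lm{U_{t_0}}+n\Lambda K+\cE .
\]
By \eqref{K}, we can fix $\tau$, independently of $t_0$, so small that
$n\Lambda K\le\frac12(S+\cE)$. Then $S\le2\Lm{U_{t_0}}+3\cE$. Starting from
$U_0=0$, we iterate this over $\lceil T/\tau\rceil$ intervals.
\end{proof}

\begin{corollary}\label{cor:strong}
For $G$ as in Lemma \ref{lem:stab}, the equation
$\dd Y_t=G_t(Y_t)\,\dd t+\dd L_t$ has a strong solution for every initial
value. It is unique pathwise and in law.
\end{corollary}

\begin{proof}
Let $Y^r$ solve the equation with the Lipschitz drift $G^{(r)}$. It is an
adapted functional of $(Y_0,L)$, and it has the form required in Lemma
\ref{lem:stab} with $R_t=(G_t^{(r)}-G_t)(Y_t^r)$, so that $|R|\lesssim r^\beta$.
By that lemma, $Y^r$ converges uniformly on $[0,T]$ in probability as
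$r\to0$, and the limit is a strong solution. By the same lemma, every solution
is the limit of these functionals of its own initial value and noise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2} (2)]
For fixed $N$, the drift of \eqref{particles} is bounded and $\beta$-H\"older
on $\R^{Nd}$, uniformly in time. Corollary \ref{cor:strong} gives its unique
strong solution.

Since $\lambda=0$, Corollary \ref{cor:holder} and $(\mathbf H)$ give
$\sup_t\|B_t\|_{\bC^\beta}\lesssim1$. By Corollary \ref{cor:holder} again,
every solution of \eqref{sde} solves $\dd X_t=B_t(X_t)\,\dd t+\dd L_t$, so
pathwise uniqueness holds for \eqref{sde}. The strong solution of the latter
equation has the same law as our fixed weak solution. It therefore has the
densities $\rho_t$ and solves \eqref{sde}.

Finally, apply Lemma \ref{lem:stab} with $n=d$, $G=B$, $Y=X^{N,1}$, $Y'=X$,
$R=R^N$ and $R'=0$. Its constant does not depend on $N$, and \eqref{R} with
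$\lambda=0$ yields
\[
\LM{\sup_{t\le T}|X^{N,1}_t-X_t|}\lesssim\int_0^T\Lm{R^N_s}\,\dd s
\lesssim N^{-\theta\beta}+N^{-1/2+\theta d}.\qedhere
\]
\end{proof}

\end{document}
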